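\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Met}{\mathbf{Met}}
\newcommand{\CMet}{\mathbf{CMet}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Geom}{\mathrm{Geom}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\sh}{\mathsf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sem}[1]{[\![#1]\!]}
\DeclareMathOperator{\cl}{cl}

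\title[Metric toposes]{Metric toposes: a Giraud theorem \\ and classifying toposes for continuous logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cho showed that metric spaces, and presheaves of metric spaces, have a classifier for real-valued predicates. We identify and characterize the corresponding notion of topos. For a category enriched in metric spaces, four conditions are equivalent: axioms built on power objects for real-valued predicates; exactness axioms in the style of Giraud; being the category of complete metric sheaves on a metric site; and being a balanced left exact localization of a category of metric presheaves.

These \emph{metric toposes} are exactly the classifying toposes of geometric theories in continuous logic. In particular, the models of any continuous first order theory are the points of a metric topos, which is false for ordinary toposes. Grothendieck toposes embed fully among metric toposes, and the isometric actions of any topological group give a further example.
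\end{abstract}

\maketitle

\section{Introduction}

A Grothendieck topos can be described in five ways. It is a category with finite limits, power objects, coproducts and a generating set; a category satisfying Giraud's axioms; the category of sheaves on a site; a left exact localization of a presheaf category; and the classifying topos of a geometric theory. Much of categorical logic rests on the equivalence of these descriptions \cite{johnstone}, \cite{moemac}, \cite{makrey}.

\emph{Continuous logic} \cite{bbhu} replaces sets by complete metric spaces and equality by distance. Cho \cite{cho} asked what categorical structure accounts for this logic, and found a metric version of the subobject classifier in the category of pseudometric spaces and in categories of presheaves of them. This leaves open what the corresponding toposes are. Ordinary toposes cannot play the role. It follows from a theorem of Chen and Trindade \cite{chentrindade}, extending \cite{lrv}, that infinite-dimensional Hilbert spaces and their isometric embeddings are not the points of any Grothendieck topos.

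We show that all five descriptions have metric versions, and that these are again equivalent. Section \ref{sec:prelim} fixes the language. Section \ref{sec:sheaves} constructs sheaves on a site whose hom-sets are metric spaces. In Section \ref{sec:giraud} we prove the equivalence of the first four descriptions (Theorem \ref{thm:giraud}). This includes a converse to Cho's examples: a category with finite limits, coproducts, a generating set and power objects for his predicates, in which every subobject is a zero set, must be a category of metric sheaves. In Section \ref{sec:classifying} we prove that every geometric theory in continuous logic has a classifying metric topos, and that every metric topos arises in this way (Theorem \ref{thm:classifying}).

Three parts of the classical theory have to change. First, dense maps are not stable under pullback and completion does not preserve equalizers, so exactness can only be required up to an arbitrarily small error. Second, a sheaf must glue approximately compatible sections, and this is stronger than having complete values and gluing compatible ones. Third, balancedness no longer follows from the other exactness axioms. It is the axiom that expresses metric completeness.

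Besides \cite{cho}, the closest earlier work is that of Albert and Hart \cite{alberthart}, who define metric pretoposes for first order theories and prove conceptual completeness, and that of Figueroa and van den Berg \cite{fvdb}, who embed a hyperdoctrine for continuous logic in one ordinary topos. Sheaves and bundles of metric structures over spaces are studied in \cite{ochoa}, \cite{hamad}, and an intuitionistic continuous logic in \cite{geoffroy}. The enriched sheaf theories of \cite{borceux}, \cite{garnerlack} assume a locally finitely presentable base, which excludes metric spaces. To our knowledge, neither a Giraud theorem nor classifying toposes were available in the metric setting.

Several of our tools are borrowed. Approximate pullbacks come from \cite{rostholen}, \cite{adros}, and our pseudometrics are close to Ad\'amek's subcongruences \cite{adamek}. Approximate gluing goes back to the theory of Banach sheaves on a space \cite{banaschewski}, \cite{mulvey}. The plan of the proofs follows the classical one, including Lawvere's construction of the associated sheaf inside a power object.

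\section{Preliminaries}
\label{sec:prelim}

\subsection{Metric categories}

Distances take values in $[0,\infty]$, distinct points have positive distance, and maps of metric spaces are $1$-Lipschitz. This gives a category $\Met$, with a full subcategory $\CMet$ of complete spaces. It is the unbounded $1$-Lipschitz variant of the setting of \cite{cho}, except that we identify points at distance zero. We set $|\infty-\infty|=0$, $\sup\emptyset=0$ and $\inf\emptyset=\infty$. Tolerances $\eps$ are positive and finite.

A \emph{metric category} is a category whose hom-sets are metric spaces, with $d(hfk,hgk)\le d(f,g)$. Equivalently, it is enriched in $\Met$ with the sum tensor product \cite{lawvere}. Functors are required to be $1$-Lipschitz on hom-sets, so the bijections of hom-sets given by equivalences and adjunctions are isometries. An \emph{element} of an object $X$ is a morphism $x:T\to X$. Elements occurring in one formula have the same domain.

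\begin{definition}
Let $\cE$ be a metric category.
\begin{enumerate}
\item A morphism $m$ is an \emph{embedding} if $d(mx,mx')=d(x,x')$ for all elements $x,x'$. A \emph{subobject} of $X$ is an isomorphism class of embeddings into $X$.
\item $\cE$ has \emph{finite limits} if it has finite products, on whose elements the metric is the maximum metric, and if for all $f,g:X\to Y$ and $0\le r<\infty$ there is a subobject $[d_{f,g}\le r]$ of $X$ through which an element $x$ factors exactly when $d(fx,gx)\le r$.
\item A family of morphisms into $X$ is \emph{epic} if it is jointly epimorphic. A set of objects is \emph{generating} if, for each $X$, the morphisms from its members to $X$ form an epic family.
\item $\cE$ is \emph{balanced} if every epic embedding is invertible.
\end{enumerate}
\end{definition}

The case $r=0$ gives equalizers, and hence pullbacks. Embeddings are stable under composition and pullback. For $u:X\to Y$ and $g:Z\to Y$, the \emph{$\eps$-pullback} $X\times^\eps_YZ$ is the subobject $[d_{u\pi_1,g\pi_2}\le\eps]$ of $X\times Z$. The subobjects $[d_{\pi_1,\pi_2}\le r]$ of $X\times X$ are the $D_X(r)$ of \cite{cho}.

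\begin{lemma}
\label{lem:episup}
In a balanced metric category with finite limits, $d(f,g)=\sup_i d(fu_i,gu_i)$ for every epic family $(u_i)$.
\end{lemma}

\begin{proof}
If the supremum $r$ is finite, each $u_i$ factors through the embedding $[d_{f,g}\le r]$. This embedding is therefore epic, hence invertible.
\end{proof}

\begin{definition}
A functor $F$ between metric categories with finite limits is \emph{left exact} if it preserves finite products and embeddings, and
\[
[d_{Ff,Fg}\le r]\ \le\ F[d_{f,g}\le s]\qquad\text{whenever } 0\le r<s<\infty .
\]
\end{definition}

The inclusion $F[d_{f,g}\le r]\le[d_{Ff,Fg}\le r]$ is automatic. Left exact functors are closed under composition. The basic example is completion $\Met\to\CMet$.

\subsection{Predicates and power objects}

Let $\cE$ have finite limits.

\begin{definition}
A \emph{gauge} on $X$ is a function $\varphi$ from the elements of $X$ to $[0,\infty]$ such that, for each $r<\infty$, the elements with $\varphi(x)\le r$ are exactly those factoring through some subobject $[\varphi\le r]$. A \emph{predicate} is a $1$-Lipschitz gauge. A \emph{relation} on $T\times X$ is a gauge that is $1$-Lipschitz in each variable separately. The distance between two gauges is $\sup_x|\varphi(x)-\psi(x)|$.
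\end{definition}

The family $r\mapsto[\varphi\le r]$ attached to a predicate is a continuous subobject in the sense of \cite{cho}, with the identity as modulus. Every gauge satisfies $\varphi(xt)\le\varphi(x)$. The functions $0$ and $d_{f,g}:x\mapsto d(fx,gx)$ are gauges. If $\varphi,\psi$ are gauges and $0<c<\infty$, then so are $\varphi\circ f$, $\max(\varphi,\psi)$, $c\varphi$ and $\min(\varphi,c)$.

\begin{definition}
A \emph{power object} of $X$ is an object $PX$ with a relation $\langle-,-\rangle$ on $PX\times X$ such that, for every $T$, the assignment $v\mapsto\langle v-,-\rangle$ is an isometric bijection from $\cE(T,PX)$ to the relations on $T\times X$. We write $\hat\varphi$ for the morphism corresponding to a relation $\varphi$.

We say that \emph{subobjects are zero sets} if every subobject is $[\varphi\le0]$ for some predicate $\varphi$.
\end{definition}

Thus $\Omega=P1$ is a predicate classifier. In $\CMet$, the object $PX$ is the space of $1$-Lipschitz functions $X\to[0,\infty]$. The morphism $\hat0$ always factors through $1$, and every predicate $\varphi$ satisfies
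\begin{equation}
\label{eq:preddist}
\varphi=d_{\hat\varphi,\hat0}.
\end{equation}

\section{Sheaves of metric spaces}
\label{sec:sheaves}

\subsection{Setup}

A \emph{metric site} is a small metric category $\cC$ with a Grothendieck topology $J$ on its underlying category. We require no compatibility between $J$ and the metric. Our main source of topologies is the following. For a functor $M$ from $\cC$ to any category, let $J_M$ consist of the sieves all of whose pullbacks are sent by $M$ to epic families. This is a topology, because epic families compose.

A \emph{presheaf} is a functor $X:\cC^{\mathrm{op}}\to\Met$. We call $x\in X(c)$ a \emph{section} and write $xf$ for its restriction along $f:b\to c$, so that
\[
d(xf,x'f')\le d(x,x')+d(f,f').
\]
With the supremum metric on natural transformations, presheaves form a metric category $\PSh(\cC)$. Its finite limits and coproducts are computed pointwise. The Yoneda bijection $\PSh(\cC)(\yo c,X)\cong X(c)$ is an isometry, so embeddings are the pointwise isometric maps. Subpresheaves always carry the induced metric.

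A statement about sections over $c$ holds \emph{locally} if it holds for their restrictions along all arrows of some covering sieve. A \emph{weight} on $X$ is a function $\varphi$ from sections to $[0,\infty]$ with $\varphi(xf)\le\varphi(x)$. Put
\[
\varphi^J(x)=\inf\{r\mid \varphi(x)\le r\text{ holds locally}\},
\]
and call $\varphi$ \emph{local} if $\varphi=\varphi^J$. By the axioms of a topology, $\varphi^J$ is a local weight and $\varphi^J\le\varphi$. The operation $(-)^J$ is monotone and subadditive, preserves Lipschitz bounds, and commutes with binary maxima and with substitution along morphisms. In particular the weight $d$ on $X\times X$ gives pseudometrics $d^J$, which no morphism increases. We call $X$ \emph{separated} if $d=d^J$.

For a subpresheaf $A\subseteq X$ and $x\in X(c)$, let $\delta_A(x)$ be the distance from $x$ to $A(c)$. The \emph{closure} $\cl A$ is the zero set of $\delta_A^J$. It consists of the sections that, for every $\eps$, are locally within $\eps$ of a section of $A$. Closure is idempotent, commutes with binary products, and satisfies $u(\cl A)\subseteq\cl u(A)$. A morphism, or a family of morphisms, into $X$ is \emph{dense} if the union of the images has closure $X$. A \emph{local isomorphism} is a dense morphism that preserves $d^J$.

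\begin{lemma}
\label{lem:density}
Let $\varphi,\psi$ be Lipschitz weights on $X$, with $\varphi$ local. If $\varphi\le\psi$ on a subpresheaf $A$, then $\varphi\le\psi$ on $\cl A$. In particular:
\begin{enumerate}
\item two morphisms from $X$ to a separated presheaf have the same distance on $A$ as on $\cl A$;
\item a morphism that preserves $d^J$ on a dense subpresheaf of $X\times X$ preserves $d^J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell$ be a Lipschitz constant for both weights, and let $x\in\cl A$. For all $f$ in a covering sieve, $xf$ is within $\eps$ of a section of $A$, so $\varphi(xf)\le\psi(xf)+2\ell\eps\le\psi(x)+2\ell\eps$. Since $\varphi$ is local, $\varphi(x)\le\psi(x)+2\ell\eps$. For (1), take $\varphi(x)=d(ux,vx)$ and $\psi$ constant. For (2), take $\varphi=d^J$ and $\psi=d^J\circ(u\times u)$.
\end{proof}

\begin{definition}
A \emph{Cauchy family} in $X$ over $c$ is a set of triples $(f,x,\eps)$, with $f:b\to c$ and $x\in X(b)$, such that:
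\begin{enumerate}[label=(C\arabic*)]
\item with $(f,x,\eps)$ it contains every $(fg,xg,\eps)$;
\item $d(x,x')\le\eps+\eps'+d(f,f')$ for any two members with $f,f'$ parallel;
\item for each $\gamma>0$, the arrows $f$ occurring in members with $\eps\le\gamma$ cover $c$.
\end{enumerate}
A \emph{limit} of the family is a section $z\in X(c)$ with $d(zf,x)\le\eps$ for every member. A \emph{sheaf} is a separated presheaf in which every Cauchy family has a limit. Sheaves form a full subcategory $\Sh(\cC,J)$ of $\PSh(\cC)$.
\end{definition}

Limits in a separated presheaf are unique. For the terminal category with the trivial topology, $\Sh(\cC,J)$ is $\CMet$.

\begin{lemma}
\label{lem:extension}
\leavevmode
\begin{enumerate}
\item If $u:A\to B$ is a local isomorphism and $Z$ is a sheaf, then composition with $u$ is an isometric bijection $\PSh(\cC)(B,Z)\to\PSh(\cC)(A,Z)$.
\item A closed subpresheaf of a sheaf is a sheaf. A sheaf is closed in every separated presheaf containing it.
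\end{enumerate}
\end{lemma}

\begin{proof}
(1): The map is isometric by Lemma \ref{lem:density}. Let $v:A\to Z$ and $y\in B(c)$. Consider the triples $(f,va,\eps)$ with $d(yf,ua)\le\eps$. They satisfy (C1), and (C3) holds because $u$ is dense. For (C2),
\[
d(va,va')=d^J(va,va')\le d^J(a,a')=d^J(ua,ua')\le\eps+\eps'+d(f,f').
\]
Let $w(y)$ be the limit. It is the unique section with $d(w(y)f,va)\le d(yf,ua)$ for all $f$ and $a$. By uniqueness, $w$ is natural and $wu=v$. If $d(yf,ua)\le\eps$, then
\[
d(w(y)f,w(y')f)\le\eps+d(y'f,ua)\le2\eps+d(y,y').
\]
Such $f$ cover $c$, so $w$ is $1$-Lipschitz.

(2): The limit of a Cauchy family in $A$ lies in $\cl A$, which gives the first claim. If $A$ is a sheaf, (1) gives a retraction $\cl A\to A$. When $\cl A$ is separated, the composite $\cl A\to A\subseteq\cl A$ is the identity by Lemma \ref{lem:density}.
\end{proof}

\begin{remark}
The locally constant real functions on the open subsets of $\mathbb{R}$ form an ordinary sheaf, whose values are complete in the supremum metric. They do not form a sheaf in our sense, since they are dense in the continuous functions.
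\end{remark}

\subsection{The category of sheaves}

A \emph{local relation} on a product of two presheaves is a local weight that is $1$-Lipschitz in each variable. For a presheaf $X$, let $PX(c)$ be the space of local relations on $\yo c\times X$, with the supremum metric and with restrictions $(\varphi g)(f,x)=\varphi(gf,x)$. The Lipschitz condition in the first variable makes $PX$ a presheaf. When $\cC$ is an ordinary category and $J$ is trivial, $P1$ is the classifier constructed in \cite{cho}.

\begin{lemma}
\label{lem:power}
$PX$ is a sheaf, and morphisms $T\to PX$ correspond isometrically to local relations on $T\times X$.
\end{lemma}

\begin{proof}
A morphism $v$ gives the local relation $(t,x)\mapsto v(t)(1,x)$. A local relation $\varphi$ gives the morphism with $v(t)(f,x)=\varphi(tf,x)$. These constructions are mutually inverse isometries.

Suppose that $d(\varphi g,\psi g)\le r$ for all $g$ in a covering sieve $S$. For any $(f,x)$ and $h\in f^*S$ we get $\varphi(fh,xh)\le\psi(f,x)+r$, so $\varphi(f,x)\le\psi(f,x)+r$ by locality. By symmetry $d(\varphi,\psi)\le r$, and $PX$ is separated.

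Given a Cauchy family over $c$, we adapt McShane's extension formula \cite{mcshane} and put
\[
\theta(h,x)=\inf\{\varphi'(1,x)+\eps'+d(f',h)\},
\]
the infimum being over the members $(f',\varphi',\eps')$ with $f'$ parallel to $h$. This is a weight on $\yo c\times X$ by (C1), and it is $1$-Lipschitz in each variable. For a member $(f,\varphi,\eps)$, conditions (C1) and (C2) give
\[
\theta(fg,x)\le\varphi(g,x)+\eps\qquad\text{and}\qquad\varphi(g,x)\le\theta(fg,x)+\eps .
\]
Since $\varphi$ is local, both inequalities remain true with $\theta^J$ in place of $\theta$. So $\theta^J$ is a limit.
\end{proof}

Finite products of sheaves are sheaves. For morphisms of sheaves, $[d_{f,g}\le r]$ is closed by Lemma \ref{lem:density}, hence a sheaf. So $\Sh(\cC,J)$ has finite limits, computed as in $\PSh(\cC)$.

\begin{proposition}
\label{prop:sheafify}
The inclusion $\Sh(\cC,J)\subseteq\PSh(\cC)$ has a left adjoint $\sh$, whose unit $\eta:X\to\sh X$ is a local isomorphism. Moreover:
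\begin{enumerate}
\item $\sh$ inverts local isomorphisms, and sends morphisms preserving $d^J$ to embeddings;
\item if $\eta:X\to\sh X$ has a retraction, then $X$ is a sheaf;
\item $\sh$ is left exact.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta:X\to PX$ correspond to the local relation $d^J$. The triangle inequality gives $d(\eta x,\eta x')=d^J(x,x')$. Let $\sh X$ be the closure of the image. It is a sheaf and $\eta:X\to\sh X$ is a local isomorphism, so Lemma \ref{lem:extension} gives the adjunction. Since morphisms $\sh\yo c\to Z$ are the sections of a sheaf $Z$, embeddings of sheaves are again the pointwise isometric maps.

Part (1) follows from Lemmas \ref{lem:extension} and \ref{lem:density}(2). For (2), if $w\eta=1$, then $\eta w$ is the identity on a dense subpresheaf of $\sh X$, hence everywhere.

For (3), note that $\eta\times\eta$ is a local isomorphism and that embeddings preserve $d^J$. By (1), $\sh$ preserves finite products and embeddings. Let $f,g:X\to Y$, and let $z$ be a section of $\sh X$ with $d((\sh f)z,(\sh g)z)\le r<s$. Take $\eps$ with $r+2\eps<s$. Locally $z$ is within $\eps$ of some $\eta x$. Then $d^J(fx,gx)<s$, so locally $x\in[d_{f,g}\le s]$. Thus $z$ lies in the closure of $\eta[d_{f,g}\le s]$, which is the subobject $\sh[d_{f,g}\le s]$.
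\end{proof}

\begin{proposition}
\label{prop:shpower}
$\Sh(\cC,J)$ has small coproducts, a generating set and power objects, and its subobjects are zero sets. A family in it is epic if and only if it is dense.
\end{proposition}

\begin{proof}
Coproducts are obtained by applying $\sh$, and the objects $\sh\yo c$ generate. By Lemma \ref{lem:extension}, subobjects are the closed subpresheaves.

A Lipschitz gauge on a sheaf restricts to a weight on its sections, and this weight is local because its sublevel sets are closed. Conversely, a local Lipschitz weight has closed sublevel sets by Lemma \ref{lem:density}. It therefore extends to a gauge, whose value at $x:T\to X$ is the supremum of its values on the image of $x$. These operations are mutually inverse and preserve distances and Lipschitz bounds. So Lemma \ref{lem:power} provides power objects, and a subobject $A$ is the zero set of $\delta_A^J$.

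Dense families are epic by Lemma \ref{lem:density}. If the union $A$ of the images of a family is not dense, then $\delta_A^J$ and $0$ give distinct morphisms to $P1$ that agree on $A$.
\end{proof}

\section{Metric toposes}
\label{sec:giraud}

\subsection{Exactness from power objects}

A \emph{pseudometric} on an object $X$ is a symmetric gauge $\rho$ on $X\times X$ that satisfies the triangle inequality and $\rho\le d$.

\begin{definition}
The \emph{Giraud axioms} for a metric category with finite limits and small coproducts are the following.
\begin{enumerate}[label=(G\arabic*)]
\item The category is balanced, and every morphism is an epimorphism followed by an embedding.
\item If $(u_i:X_i\to Y)$ is epic, then so is $(X_i\times^\eps_YZ\to Z)$, for all $g:Z\to Y$ and $\eps>0$.
\item Every pseudometric on $X$ has the form $\rho(x,x')=d(qx,qx')$ for some morphism $q$.
\item Coproduct injections $\iota_i$ are embeddings. If $i\ne j$ and $d(\iota_ix,\iota_jx')<\infty$, then the domain of $x$ and $x'$ is initial.
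\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop:elementary}
Let $\cE$ have finite limits and power objects, and let its subobjects be zero sets. Then $\cE$ satisfies (G1)--(G3). If it has small coproducts, it also satisfies (G4).
\end{proposition}

\begin{proof}
(G1): If $[\varphi\le0]\to X$ is epic, then $\hat\varphi=\hat0$, so $[\varphi\le0]=X$. Hence $\cE$ is balanced.

Let $f:X\to Y$. The relation $(p,x)\mapsto\langle p,fx\rangle$ corresponds to a morphism $f^\sharp:PY\to PX$. Since $\hat0$ factors through $1$, the gauge $\sigma=d_{f^\sharp,\hat0}$ is a predicate on $PY$, and
\[
\sigma(p)=\sup_{t,x}\,\langle pt,fx\rangle .
\]
Let $m:B\to Y$ be the equalizer of the two morphisms $Y\to PPY$ given by the relations
\[
(y,p)\mapsto\sigma(p)\qquad\text{and}\qquad(y,p)\mapsto\max(\sigma(p),\langle p,y\rangle).
\]
Then $f$ factors through $B$. Suppose that $f$ also factors through a subobject $[\varphi\le0]$, and let $p:1\to PY$ correspond to the predicate $\varphi$. Then $\sigma(p)=0$, so $\varphi(m)=0$. Thus $B$ is the least subobject through which $f$ factors. Applying this to the equalizer of two morphisms out of $B$ shows that $X\to B$ is epic.

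(G2): Let $h,k:Z\to V$ agree on every $X_i\times^\eps_YZ$. Consider the predicate $\varphi=\min(\tfrac12d_{h,k},\eps)$ on $Z$, and the relations
\[
\psi(y,z)=d(y,gz)\qquad\text{and}\qquad\chi(y,z)=\max(d(y,gz),\varphi(z))
\]
on $Y\times Z$. They agree on each element $(u_ix,z)$. Indeed, if $d(u_ix,gz)\le\eps$ then $\varphi(z)=0$, and otherwise $\varphi(z)\le\eps<d(u_ix,gz)$. So $\hat\psi u_i=\hat\chi u_i$ for all $i$, whence $\psi=\chi$. Evaluating at $(g,1_Z)$ gives $\varphi(1_Z)=0$, that is, $h=k$.

(G3): A pseudometric $\rho$ is a relation, and $d(\hat\rho x,\hat\rho x')=\sup_{t,y}|\rho(xt,y)-\rho(x't,y)|=\rho(x,x')$.

(G4): Apply (G2) to the empty family on the initial object $0$. It shows that an object with a morphism to $0$ has at most one morphism to any object, and so is initial. Hence every $0\to X$ is an embedding. The function $\bot$, equal to $0$ on elements with initial domain and to $\infty$ on all others, is therefore a relation on any product.

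Fix $i$, and let $v:\coprod_jX_j\to PX_i$ have component $\hat d$ at $i$ and $\hat\bot$ elsewhere. By the computation for (G3), $v\iota_i$ is an embedding, and hence so is $\iota_i$. For $j\ne i$,
\[
\bot(x',x)=\langle v\iota_jx',x\rangle\le\langle v\iota_ix,x\rangle+d(\iota_ix,\iota_jx')=d(\iota_ix,\iota_jx'). \qedhere
\]
\end{proof}

\subsection{Sites from exactness}

\begin{proposition}
\label{prop:giraud}
Let $\cE$ have finite limits and small coproducts and satisfy the Giraud axioms. Let $\cC$ be the full subcategory on a generating set, and let $J=J_M$ for the inclusion $M:\cC\to\cE$. Then $X\mapsto NX=\cE(-,X)$ is an equivalence $\cE\simeq\Sh(\cC,J)$.
\end{proposition}

\begin{proof}
The functor $N:\cE\to\PSh(\cC)$ preserves finite products and embeddings. By Lemma \ref{lem:episup}, it is isometric on hom-sets, it reflects embeddings, and each $NX$ is separated.

\emph{Step 1: a family $(u_i:X_i\to Y)$ is epic if and only if $(Nu_i)$ is dense.} Density implies epicness by Lemma \ref{lem:density}. Conversely, let the family be epic and let $y\in NY(c)$. Let $S_y$ be the sieve of those $f$ for which $yf$ is within $\eps$ of some $u_ix$. It contains every composite $b\to X_i\times^\eps_Yc\to c$ with $b\in\cC$, so it is epic by (G2). Since $g^*S_y=S_{yg}$, it belongs to $J$.

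\emph{Step 2: every closed subpresheaf $A\subseteq NX$ is $NB$ for a subobject $B$ of $X$.} The sections of $A$ define a morphism $\coprod_{c,\,a\in A(c)}c\to X$. Factor it as an epimorphism followed by an embedding $B\to X$. Then $A\subseteq NB$, and $NB\subseteq\cl A=A$ by Step 1.

\emph{Step 3: $N$ is full.} The graph of $t:NX\to NY$ is closed in $N(X\times Y)$ by Lemma \ref{lem:density}, so it is some $NB$. The projection $B\to X$ becomes invertible under $N$. It is thus an epic embedding, and so invertible. The composite $X\cong B\to Y$ is sent to $t$.

\emph{Step 4: every sheaf $F$ has a dense embedding into some $NQ$.} Form the coproducts
\[
X=\coprod_{c,\,x\in F(c)}c\quad\text{in }\cE,\qquad\qquad G=\coprod_{c,\,x\in F(c)}\yo c\quad\text{in }\PSh(\cC).
\]
The comparison $u:G\to NX$ is dense by Step 1, and isometric on each summand by (G4). Suppose that two sections over $b$ in different summands have images at finite distance. Then $b$ is initial, so the empty sieve covers $b$ by Step 1, and $d^J$ vanishes over $b$. Thus $u$ is a local isomorphism. By Lemma \ref{lem:extension}, the canonical surjection $G\to F$ extends to a surjection $v:NX\to F$.

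For elements $x,x'$ of $X$, put $\rho(x,x')=d(v\circ Nx,v\circ Nx')$. For each $r<\infty$, the pairs of sections with $d(vx,vx')\le r$ form a closed subpresheaf of $N(X\times X)$. By Steps 2 and 3, $\rho$ is a gauge, and so a pseudometric. By (G3) and (G1) there is an epimorphism $q:X\to Q$ with $\rho(x,x')=d(qx,qx')$. Then $vx\mapsto qx$ is a well-defined embedding $F\to NQ$, and it is dense by Step 1.

\emph{Step 5: the essential image of $N$ is $\Sh(\cC,J)$.} Applying Step 4 to $\sh NY$ gives dense embeddings $NY\to\sh NY\to NQ$. By Steps 3 and 1, their composite is $Nm$ for an epic embedding $m$, so it is invertible. Hence $NY\cong\sh NY$ is a sheaf. For an arbitrary sheaf $F$, the dense embedding of Step 4 is invertible by Lemma \ref{lem:extension}(2).
\end{proof}

\begin{proposition}
\label{prop:localization}
Let $\cE$ be a full, replete, reflective subcategory of $\PSh(\cC)$. Suppose that $\cE$ is balanced and has finite limits, and that the reflector $L$ is left exact. Then $\cE=\Sh(\cC,J)$ for $J=J_{L\yo}$.
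\end{proposition}

\begin{proof}
Call a subpresheaf $m:A\subseteq B$ \emph{large} if any two morphisms from $B$ to an object of $\cE$ that agree on $A$ are equal. This says that the embedding $Lm$ is epic, or equivalently invertible. The sieves in $J$ are those all of whose pullbacks are large.

For $Z\in\cE$ and a covering sieve $S$ on $c$, the restriction $Z(c)\to\PSh(\cC)(S,Z)$ is therefore an isometry. So objects of $\cE$ are separated, and dense subpresheaves are large by Lemma \ref{lem:density}.

Conversely, let $m:A\subseteq B$ be large, let $z:\yo c\to B$, and put $W=\yo c\times^\eps_BA$. By left exactness, $(1,(Lm)^{-1}Lz):L\yo c\to L\yo c\times LA$ factors through $LW$. So $LW\to L\yo c$ is split epic, and the image of $W\to\yo c$ is large. This image is the sieve of those $f$ for which $zf$ is within $\eps$ of a section of $A$. Its pullbacks have the same form, so it covers. Thus large subpresheaves are dense.

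If $Z\in\cE$, then $\eta:Z\to\sh Z$ is a dense embedding, so $L$ inverts it. Hence it has a retraction, and $Z$ is a sheaf.

Finally let $X$ be a sheaf, with unit $\lambda:X\to LX$. The image of $\lambda$ is large, hence dense. Let $x,x':\yo c\to X$ satisfy $d(\lambda x,\lambda x')<s<\infty$. Then $d(Lx,Lx')<s$, so the sieve $[d_{x,x'}\le s]$ is large by left exactness. The same applies to the restrictions of $x$ and $x'$, so this sieve covers and $d(x,x')\le s$. Thus $\lambda$ is a dense embedding, and it is invertible by Lemma \ref{lem:extension}(2).
\end{proof}

\subsection{The characterization}

\begin{theorem}
\label{thm:giraud}
For a metric category $\cE$ with finite limits, the following are equivalent.
\begin{enumerate}
\item $\cE$ has small coproducts, a generating set and power objects, and its subobjects are zero sets.
\item $\cE$ has small coproducts and a generating set, and satisfies the Giraud axioms.
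\item $\cE$ is equivalent to the category of sheaves on a metric site.
\item $\cE$ is balanced, and is equivalent to a full reflective subcategory of some $\PSh(\cC)$ with left exact reflector.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{prop:elementary}, \ref{prop:giraud} and \ref{prop:shpower} give (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(1). In particular, categories of sheaves are balanced, so Proposition \ref{prop:sheafify} gives (3)$\Rightarrow$(4). Proposition \ref{prop:localization} gives (4)$\Rightarrow$(3).
\end{proof}

We call such a category a \emph{metric topos}. Conditions (1), (2) and (4) do not mention completeness, so the theorem also axiomatizes complete metric spaces.

\begin{corollary}
A metric topos whose terminal object is generating and not initial is equivalent to $\CMet$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:giraud}, it consists of the sheaves for a topology on the terminal category. There are two such topologies. For the nontrivial one, every sheaf is terminal.
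\end{proof}

\begin{remark}
The category $\Met$ satisfies all of (2) and (4) except balancedness, so that hypothesis cannot be dropped. Nor can (G2) be strengthened to $\eps=0$. In $\CMet$ the rational points of $\mathbb{R}$ form an epic family, whose pullback to an irrational point is empty.
\end{remark}

\begin{example}
\label{ex:groups}
For a topological group $G$, let $\mathbf{B}G$ be the category of complete metric spaces with a continuous isometric action of $G$, and equivariant $1$-Lipschitz maps. Finite limits and coproducts are formed as in $\CMet$, and orbit closures give a generating set.

Testing on orbit closures of pairs and triples shows that embeddings are the isometric maps, and that pseudometrics are the invariant pseudometrics below $d$. Epic families are those with dense union, because the distance to an invariant subset is a morphism to $[0,\infty]$ with the trivial action. Axioms (G1), (G2) and (G4) are now immediate, and (G3) follows by completing the quotient. So $\mathbf{B}G$ is a metric topos.
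\end{example}

\section{Metric toposes as theories of continuous logic}
\label{sec:classifying}

A \emph{geometric morphism} $p:\cF\to\cE$ of metric toposes is an adjunction $p^*\dashv p_*$ in which $p^*:\cE\to\cF$ is left exact. Geometric morphisms and natural transformations $p^*\to q^*$ form a category $\Geom(\cF,\cE)$. The \emph{points} of $\cE$ are the geometric morphisms $\CMet\to\cE$.

Throughout this section we write $\cF=\Sh(\cD,K)$. We suppress the object of $\cD$ over which a section is defined, and for sections of objects of $\cF$ the word ``locally'' refers to $K$.

\subsection{Flat functors}

For a functor $M:\cC\to\cF$, we write $fm$ for $M(f)(m)$.

\begin{definition}
$M$ is \emph{flat} if the following hold for every $\eps>0$.
\begin{enumerate}[label=(F\arabic*)]
\item Given finitely many sections $m_i\in M(c_i)$, possibly none, there are locally an object $b$, a section $n\in M(b)$ and arrows $f_i:b\to c_i$ with $d(f_in,m_i)<\eps$.
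\item Given $f,g:c\to c'$ and $m\in M(c)$ with $d(fm,gm)<r$, there are locally $h:b\to c$ and $n\in M(b)$ with $d(hn,m)<\eps$ and $d(fh,gh)<r$.
\end{enumerate}
It is \emph{$J$-continuous} if it sends the sieves of $J$ to epic families.
\end{definition}

For a sieve $S$, let $S^\eps$ be the sieve of arrows at distance less than $\eps$ from a member of $S$.

\begin{lemma}
\label{lem:flat}
Let $M$ be flat.
\begin{enumerate}
\item Suppose given $\eps$, finitely many sections $m_i\in M(c_i)$, and finitely many true inequalities of the form $d(gm_i,g'm_j)<r$. Then locally there are $n\in M(b)$ and $f_i:b\to c_i$ with $d(f_in,m_i)<\eps$, such that $d(gf_i,g'f_j)<r$ for each of the inequalities.
\item Let $\mathcal{S}$ be a set of sieves, and let $J$ be generated by all $S^\eps$ with $S\in\mathcal{S}$ and $\eps>0$. Then $M$ is $J$-continuous if and only if it sends each $S\in\mathcal{S}$ to an epic family.
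\end{enumerate}
\end{lemma}

\begin{proof}
(1): By (F1) with a small tolerance, we find locally $n$ and $f_i$ such that $d(f_in,m_i)<\eps$ and $d(gf_in,g'f_jn)<r$ for each inequality. Apply (F2) to the first inequality, obtaining $h$ and $n'$, and replace $n,f_i$ by $n',f_ih$. If the tolerance is small enough, all of these finitely many strict inequalities remain true. Now treat the other inequalities in turn. The bounds between arrows already obtained survive further composition.

(2): Suppose that $M$ sends $S$ to an epic family, and let $f:c'\to c$ and $m\in M(c')$. Locally $d(fm,hm')<\eps$ for some $h\in S$ and some $m'$. By (1), $m$ is locally as close as we like to some $gn$, where $d(fg,hg')<\eps$ for an arrow $g'$. Such a $g$ lies in $f^*S^\eps$. Hence $S^\eps\in J_M$. If this holds for all $S\in\mathcal{S}$, then $J\subseteq J_M$.

Conversely, if $M$ sends $S^\eps$ to an epic family, then each section of $M(c)$ is locally within $2\eps$ of some $hn$ with $h\in S$.
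\end{proof}

The next result is the metric form of Diaconescu's theorem.

\begin{theorem}
\label{thm:diaconescu}
The assignment $p\mapsto p^*\sh\yo$ is an equivalence from $\Geom(\cF,\Sh(\cC,J))$ to the category of flat $J$-continuous functors $\cC\to\cF$.
\end{theorem}

\begin{proof}
Given $p$, the functor $L=p^*\sh$ is a left exact left adjoint. Put $M=L\yo$. For any presheaf $X$, the morphisms $\yo b\to X$ form an epic family, so their images $M(b)\to LX$ form a dense family. Taking $X=\prod_i\yo c_i$ gives (F1). Taking $X=[d_{\yo f,\yo g}\le s]$, with $d(fm,gm)<s<r$, gives (F2). Taking $X$ to be a covering sieve gives continuity.

We have $(p_*Z)(c)\cong\cF(M(c),Z)$. Transformations $p^*\to q^*$ correspond to transformations $q_*\to p_*$, and by the Yoneda lemma these correspond to transformations $p^*\sh\yo\to q^*\sh\yo$. So the assignment is fully faithful.

Now let $M$ be flat and $J$-continuous, and let $X$ be a presheaf on $\cC$. Over each object of $\cD$, consider the pairs $(x,m)$ with $x\in X(c)$ and $m\in M(c)$ for some $c$. We allow two kinds of step between pairs:
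\begin{enumerate}[label=$\circ$]
\item from $(x,m)$ to $(x',m')$ with the same $c$, at cost $d(x,x')+d(m,m')$;
\item from $(xg,m)$ to $(x,gm)$ or back, at cost $0$.
\end{enumerate}
The infimum of the costs of finite chains is a pseudometric. The metric quotients form a presheaf $X\otimes M$ on $\cD$, whose sections we write as $x\otimes m$. By construction, morphisms $X\otimes M\to Z$ correspond isometrically to morphisms $X\to RZ$, where $RZ=\cF(M-,Z)$ for $Z\in\cF$. So $L=\sh(-\otimes M)$ is left adjoint to $R$, and $L\yo\cong M$.

For $h:b\to c$ we have
\begin{equation}
\label{eq:move}
d(x\otimes m,\,xh\otimes n)\le d(m,hn).
\end{equation}
By (F1), it follows that the pairs $(x\otimes m,x'\otimes m)$ with a common $m$ are dense in $(X\otimes M)\times(X'\otimes M)$. By Lemma \ref{lem:density}, preservation of $d^K$ may thus be checked on such pairs.

\emph{Claim: if $x,x'\in X(c)$ and $d^K(x\otimes m,x'\otimes m)<r$, then for every $\eps$ there are locally $h:b\to c$ and $n\in M(b)$ with $d(hn,m)<\eps$ and $d(xh,x'h)<r$.}

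Locally there is a chain $(x_0,m_0),\dots,(x_k,m_k)$ from $(x,m)$ to $(x',m)$, of cost less than $r-(k+1)\gamma$ for some $\gamma>0$. Apply Lemma \ref{lem:flat}(1) to the $m_i$ and the following inequalities:
\begin{enumerate}[label=$\circ$]
\item $d(m_i,m_{i+1})<r_i+\gamma$ for a step of the first kind, where $r_i$ is the value of $d(m_i,m_{i+1})$;
\item $d(gm_i,m_{i+1})<\gamma$, or $d(m_i,gm_{i+1})<\gamma$, for a step of the second kind;
\item $d(m_0,m_k)<\gamma$.
\end{enumerate}
For the resulting arrows $f_i$, the distance $d(x_if_i,x_{i+1}f_{i+1})$ exceeds the cost of the corresponding step by at most $\gamma$, and $d(x'f_k,x'f_0)<\gamma$. So $h=f_0$ proves the Claim.

We deduce four properties of $-\otimes M$.

(a) \emph{If $u$ preserves $d^J$, then $u\otimes M$ preserves $d^K$.} Let $d^K(ux\otimes m,ux'\otimes m)<r$. The Claim gives locally $h,n$ with $d(hn,m)<\eps$ and $d^J(xh,x'h)<r$. By continuity there are locally $h',n'$ with $d(h'n',n)<\eps$ and $d(xhh',x'hh')<r$. By \eqref{eq:move}, $d^K(x\otimes m,x'\otimes m)\le r+4\eps$.

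(b) \emph{If $u$ is dense, so is $u\otimes M$.} The arrows $h$ for which $xh$ is within $\eps$ of some $ua$ form a covering sieve. By continuity and \eqref{eq:move}, $x\otimes m$ is locally within $2\eps$ of some $ua\otimes n$.

(c) \emph{The maps $1\otimes M\to1$ and $(X\times X')\otimes M\to(X\otimes M)\times(X'\otimes M)$ are local isomorphisms.} Both are dense by (F1). In $1\otimes M$, two sections with a common $m$ are equal, so $d^K=0$. For the second map, suppose that $d^K(x\otimes m,y\otimes m)$ and $d^K(x'\otimes m,y'\otimes m)$ are both less than $r-2\eps$. The Claim gives locally $h,n$ with $d(hn,m)<\eps$ and $d(xh,yh)<r$. By \eqref{eq:move}, $d^K(x'h\otimes n,y'h\otimes n)<r$. A second use of the Claim gives locally $h',n'$ with $d(h'n',n)<\eps$ and $d(x'hh',y'hh')<r$. Hence $d^K((x,x')\otimes m,(y,y')\otimes m)\le r+4\eps$.

(d) \emph{$[d_{Lf,Lg}\le r]\le L[d_{f,g}\le s]$ for $r<s$.} Let $z$ be a section of the left side, and let $r+2\eps<s$. Locally $z$ is within $\eps$ of some $\eta(x\otimes m)$, and then $d^K(fx\otimes m,gx\otimes m)<s$. By the Claim, $z$ is locally within $2\eps$ of some $\eta(xh\otimes n)$ with $xh\in[d_{f,g}\le s]$. The right side is a subobject by (a), hence closed, so it contains $z$.

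By (a), (c), (d) and Proposition \ref{prop:sheafify}, $L$ is left exact. By (a) and (b), $L$ inverts local isomorphisms. In particular $RZ\to\sh RZ$ has a retraction, so $RZ$ is a sheaf. The adjunction $L\dashv R$ therefore restricts to a geometric morphism $p$, and $p^*\sh\yo\cong L\yo\cong M$.
\end{proof}

\subsection{Geometric theories}

A \emph{signature} consists of sets of sorts, finitary function symbols and finitary predicate symbols. A \emph{structure} $M$ in a metric category with finite limits interprets these by objects, morphisms and predicates. A \emph{homomorphism} commutes with the function symbols and does not increase the predicates. We write $M^{\bar x}$ for the product of the sorts of a finite list of variables $\bar x$. An \emph{ordinary structure} is a structure in $\Met$.

\begin{definition}
The \emph{atomic formulas} are $d(s,t)$ and $R(\bar t)$, for terms $s,t,\bar t$. The \emph{geometric formulas} are generated from these and the constants in $[0,\infty]$ by:
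\begin{enumerate}[label=$\circ$]
\item $\max(\varphi,\psi)$, $\varphi+\psi$, $c\varphi$ and $\max(\varphi-c,0)$, for $0<c<\infty$;
\item the quantifier $\inf_y\varphi$;
\item $\inf_{i\in I}\varphi_i$, for any set of formulas in a common finite context that have a common Lipschitz constant in all ordinary structures.
\end{enumerate}
A \emph{geometric theory} is a set of inequalities $\psi(\bar x)\le\varphi(\bar x)$ between geometric formulas.
\end{definition}

In ordinary structures, each formula is Lipschitz and does not increase along homomorphisms. If $M$ is a structure in $\cF$, then its sections over each object of $\cD$ form an ordinary structure, and the restriction maps are homomorphisms. So a formula $\varphi(\bar x)$ defines a Lipschitz weight on $M^{\bar x}$, and we interpret the formula by $\varphi^K$. We call $M$ a \emph{model} of a theory $\TT$ if $\psi^K\le\varphi^K$, or equivalently $\psi^K\le\varphi$, for each axiom $\psi\le\varphi$. In $\CMet$ this is the usual semantics.

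A \emph{condition} $\alpha(\bar x)$ is a finite conjunction of strict inequalities $\varphi_i<r_i$, with $\varphi_i$ atomic and $0<r_i<\infty$. The sections satisfying it form a subpresheaf $\alpha^M\subseteq M^{\bar x}$, and we put $\sem\alpha_M=\cl\alpha^M$. This is the least subobject containing all elements that satisfy $\alpha$, so it does not depend on the site $(\cD,K)$. By the next lemma, neither does the notion of model.

\begin{lemma}
\label{lem:normal}
For each geometric theory $\TT$ there is a set of pairs $(\alpha(\bar x),\{\beta_j(\bar x,\bar z_j)\}_j)$ of conditions, with each $\beta_j$ containing $\alpha$, that has the following property. A structure $M$ in any metric topos is a model of $\TT$ if and only if, for each pair, the projections $\sem{\beta_j}_M\to\sem\alpha_M$ form an epic family.
\end{lemma}

\begin{proof}
Let $0<r<\infty$. By induction on $\varphi$, the inequality $\varphi<r$ is equivalent in all ordinary structures to a disjunction $\bigvee_i\exists\bar y_i\,\alpha_i$, with each $\alpha_i$ a condition. For sums, use that $\varphi+\psi<r$ holds exactly when $\varphi<s$ and $\psi<r-s$ for some $0<s<r$.

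Given an axiom $\psi\le\varphi$, write also $\psi<r$ as $\bigvee_j\exists\bar z_j\,\gamma_j$, with fresh variables $\bar z_j$. We take the pairs $(\alpha_i,\{\alpha_i\wedge\gamma_j\}_j)$, for all $r$ and $i$.

If the axiom holds, then a section of $\alpha_i^M$ satisfies $\psi^K<r$, so it locally satisfies some $\exists\bar z_j\,\gamma_j$. Hence the projections are dense. Conversely, suppose that they are dense. We have $\psi^K\le r$ on each $(\alpha_i\wedge\gamma_j)^M$, and therefore on $\sem{\alpha_i}_M$ by Lemma \ref{lem:density}. So $\varphi<r$ implies $\psi^K\le r$ for every $r$, which gives $\psi^K\le\varphi$.
\end{proof}

For a geometric morphism $p:\cF\to\cE$ and a gauge $\varphi$ on an object of $\cE$, put
\[
(p^*\varphi)(z)=\inf\{s\mid z\text{ factors through }p^*[\varphi\le s]\}.
\]

\begin{lemma}
\label{lem:inverse}
The operation $p^*$ takes predicates to predicates, and hence structures to structures. For every condition $\alpha$, we have $p^*\sem\alpha_M=\sem\alpha_{p^*M}$.
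\end{lemma}

\begin{proof}
Left exactness gives $p^*d_{f,g}=d_{p^*f,p^*g}$. So on gauges of this form, $p^*$ commutes with substitution and, by passing to products, with binary maxima. It commutes with positive scalars by definition. By \eqref{eq:preddist}, each predicate has the form $d_{f,g}$ with $g$ factoring through $1$, so its image is a predicate.

Let $\alpha$ be $\bigwedge_i\varphi_i<r_i$, and choose $c>0$ with $2c\le r_i$ for all $i$. Atomic formulas are $2$-Lipschitz, so each $(c/r_i)\varphi_i$ is a predicate on $M^{\bar x}$. Let $\varphi$ be their maximum. By the first paragraph, $p^*\varphi$ is given by the same expression in $p^*M$.

Now $\sem\alpha_M$ is the join of the subobjects $[\varphi\le s]$ for $s<c$, and likewise for $p^*M$. The functor $p^*$ preserves embeddings and epic families, hence joins of subobjects. The result follows from the inclusions $p^*[\varphi\le s]\le[p^*\varphi\le s]\le p^*[\varphi\le s']$ for $s<s'$.
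\end{proof}

\subsection{Classifying toposes}

A metric topos $\cE$ \emph{classifies} $\TT$ if it contains a model $U$ such that, for every metric topos $\cF$, the functor $p\mapsto p^*U$ is an equivalence from $\Geom(\cF,\cE)$ to the category of models of $\TT$ in $\cF$ and homomorphisms.

\begin{theorem}
\label{thm:classifying}
Every geometric theory has a classifying metric topos, and every metric topos classifies a geometric theory.
\end{theorem}

\begin{proof}
\emph{The site.} Given $\TT$, let $\cC$ have as objects the conditions in context $(\bar x\,|\,\alpha)$. An arrow $(\bar x\,|\,\alpha)\to(\bar y\,|\,\beta)$ is a tuple of terms $\bar t(\bar x)$ such that $\alpha(\bar a)$ implies $\beta(\bar t(\bar a))$ in every ordinary structure. Put
\[
d(\bar s,\bar t)=\sup d(\bar s(\bar a),\bar t(\bar a)),
\]
the supremum being over all tuples $\bar a$ satisfying $\alpha$ in ordinary structures. We identify arrows at distance $0$ and compose by substitution. Since terms are $1$-Lipschitz, $\cC$ is a small metric category.

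Let $\mathcal{S}$ consist of the sieves generated by the following families:
\begin{enumerate}[label=(\roman*)]
\item for each $\alpha$, the arrows $\bar x:(\bar x\,|\,\alpha')\to(\bar x\,|\,\alpha)$, where $\alpha'$ ranges over the conditions obtained by strictly lowering every bound in $\alpha$;
\item for each pair in Lemma \ref{lem:normal}, the projections $(\bar x,\bar z_j\,|\,\beta_j)\to(\bar x\,|\,\alpha)$.
\end{enumerate}
Let $J$ be generated by the sieves $S^\eps$ with $S\in\mathcal{S}$. Each $S\in\mathcal{S}$ is then dense in its representable presheaf.

\emph{Structures give flat functors.} For a structure $M$ in $\cF$, put $\widetilde M(\bar x\,|\,\alpha)=\sem\alpha_M$. An arrow $\bar t$ maps $\alpha^M$ into $\beta^M$, and so maps closure into closure. By Lemma \ref{lem:density}, this defines a $1$-Lipschitz functor $\widetilde M:\cC\to\cF$.

For (F1), approximate each $m_i$ locally by a section of $\alpha_i^M$, and let $b$ be the conjunction of the $\alpha_i$ in disjoint variables. For (F2), suppose that $d(\bar sm,\bar tm)<r'<r$. Locally $m$ is as close as we like to a section $n$ of $\alpha^M$ with $d(\bar sn,\bar tn)<r'$. Take $b=(\bar x\,|\,\alpha\wedge\bigwedge_kd(s_k,t_k)<r')$ and $h=\bar x$.

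The functor $\widetilde M$ sends the families (i) to epic families, since $\alpha^M$ is the union of the $\alpha'^M$. By Lemmas \ref{lem:flat}(2) and \ref{lem:normal}, it is $J$-continuous exactly when $M$ is a model of $\TT$.

A homomorphism $M\to M'$ induces a natural transformation $\widetilde M\to\widetilde{M'}$. Conversely, a natural transformation $\theta$ is determined by its components at the sorts $(x\,|\,\top)$, by naturality for projections. These components commute with the function symbols. If $R(\bar m)<r$, then $\theta\bar m$ lies in $\sem{R<r}_{M'}\le[R\le r]$, so they form a homomorphism. Thus $M\mapsto\widetilde M$ is fully faithful.

\emph{The generic model.} For each sort, consider the presheaf $V=\yo(x\,|\,\top)$ of terms of that sort. The function symbols act on these presheaves, $V^{\bar x}=\yo(\bar x\,|\,\top)$, and $\yo(\bar x\,|\,\alpha)$ is a subpresheaf of $V^{\bar x}$. For a predicate symbol $R$ and a section $\bar t$ over $(\bar y\,|\,\beta)$, let $R(\bar t)$ be the supremum of $R(\bar t(\bar a))$ over all $\bar a$ satisfying $\beta$ in ordinary structures. This is a $1$-Lipschitz weight. By Lemmas \ref{lem:power} and \ref{lem:extension}, $R^J$ extends along $\eta$ to a predicate. So $U=\sh V$ is a structure in $\Sh(\cC,J)$, and an atomic formula $\varphi$ takes the value $\varphi^J(\bar t)$ at $\eta\bar t$.

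We claim that $\sem\alpha_U$ is the closure of $\eta(\yo(\bar x\,|\,\alpha))$. A section of $\alpha^U$ is locally as close as we like to some $\eta\bar t$ that still satisfies $\alpha$. Such a $\bar t$ locally satisfies $\alpha$ in $V$, and so lies locally in $\yo(\bar x\,|\,\alpha)$. In the other direction, the sieve generated by (i) is dense in $\yo(\bar x\,|\,\alpha)$. Its members satisfy $\alpha$ in $V$, so their images satisfy $\alpha$ in $U$. This proves the claim, and gives a natural isomorphism $\widetilde U\cong\sh\yo$. In particular $U$ is a model.

By Lemma \ref{lem:inverse}, $p^*\sh\yo\cong\widetilde{p^*U}$, naturally in $p$. By Theorem \ref{thm:diaconescu}, every flat $J$-continuous functor is therefore isomorphic to $\widetilde M$ for a model $M$. So $M\mapsto\widetilde M$ is an equivalence between models and such functors, and $p\mapsto p^*U$ is an equivalence.

\emph{The converse.} Given a metric site $(\cC,J)$, take a sort for each object and a unary function symbol for each arrow. The axioms
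\[
d(1x,x)\le0,\qquad d(g(fx),(gf)x)\le0,\qquad d(fx,gx)\le d(f,g)
\]
say that a structure is a functor on $\cC$, and homomorphisms are then natural transformations. Flatness and $J$-continuity are expressed by the axioms
\begin{align*}
\inf_{b,\,(f_i:b\to c_i)}\ \inf_n\ \max_i d(f_in,x_i)&\le0,\\
\inf_{h:b\to c}\ \inf_n\ \bigl(k\,d(hn,x)+d(fh,gh)\bigr)&\le d(fx,gx)\qquad(k=1,2,\dots),\\
\inf_{h\in S}\ \inf_n\ d(hn,x)&\le0\qquad(S\in J).
\end{align*}
Here distances between arrows are constants, and an empty maximum is $0$. By Theorem \ref{thm:diaconescu}, $\Sh(\cC,J)$ classifies this theory, with generic model $\sh\yo$.
\end{proof}

Although our symbols are $1$-Lipschitz, the theorem covers first order theories with arbitrary moduli of uniform continuity.

\begin{corollary}
\label{cor:firstorder}
For every theory $T$ of continuous first order logic in the sense of \cite{bbhu}, there is a metric topos whose category of points is equivalent to the category of models of $T$ and elementary embeddings.
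\end{corollary}

\begin{proof}
We use Morleyization, written for one sort. Let $\Phi$ be the set of first order formulas that are $1$-Lipschitz in all models of $T$. It contains $d/2$, and is closed under $1-\varphi$ and $\inf_y\varphi$. Every formula $\varphi$ is the uniform limit of the functions $n\varphi_n$, where
\[
\varphi_n(\bar x)=\inf_{\bar y}\min\bigl(1,\ \varphi(\bar y)/n+d(\bar x,\bar y)\bigr)\in\Phi .
\]
Take a predicate symbol $R_\varphi$ for each $\varphi\in\Phi$, so that each model of $T$ becomes a structure in $\CMet$. Let $\TT$ consist of all inequalities between finitary geometric formulas that hold in all these structures. It contains the equations $R_\varphi+R_{1-\varphi}=1$ and $d=2R_{d/2}$. So homomorphisms between models of $\TT$ in $\CMet$ preserve $d$ and every $R_\varphi$ exactly. Between models of $T$, they are the elementary embeddings.

Let $N$ be a model of $\TT$ in $\CMet$. Suppose that finitely many atomic formulas $\psi_i$ take the values $r_i$ at a tuple of $N$. The inequality $\eps\le\max_i\max(\psi_i-r_i,0)$ fails in $N$, so it fails in some model of $T$. By the compactness theorem, there is a homomorphism from $N$ to a model $M$ of $T$. It identifies $N$ with a closed subset of $M$.

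Since $\TT$ contains $\inf_yR_\varphi\le R_{\inf_y\varphi}$, this subset passes the Tarski--Vaught test for $\Phi$, and hence for all formulas. The formulas $d(f(\bar x),y)$ show that it is closed under the function symbols, so it is an elementary substructure. Now apply Theorem \ref{thm:classifying} to $\TT$.
\end{proof}

\subsection{Comparison with Grothendieck toposes}

Call an object \emph{discrete} if all distances between its elements are $0$ or $\infty$. We regard an ordinary site as a metric site by placing distinct parallel arrows at distance $\infty$. On such a site, a Cauchy family in a discrete presheaf is a matching family. So the discrete sheaves are the ordinary sheaves of sets.

\begin{corollary}
\label{cor:ordinary}
Taking metric sheaves on ordinary sites embeds the $2$-category of Grothendieck toposes fully into that of metric toposes. The essential image consists of the metric toposes with a generating set of discrete objects.
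\end{corollary}

\begin{proof}
Let $(\cC,J)$ and $(\cD,K)$ be ordinary sites, and let $M:\cC\to\cF$ be flat. If $d(m,m')<\infty$, then Lemma \ref{lem:flat}(1) locally gives sections $fn$ and $f'n$ within $\eps$ of $m$ and $m'$, with $d(f,f')<\infty$. Then $f=f'$, so $d(m,m')\le2\eps$. Thus $M$ takes discrete values. For such functors, flatness and continuity are the classical conditions. By \cite[Chapter VII]{moemac}, the functors satisfying them correspond to the geometric morphisms between the two Grothendieck toposes.

By left exactness, an inverse image functor $p^*$ preserves discrete objects and their finite limits. It also preserves epic families, so it restricts to an ordinary inverse image functor. Restriction respects composition. By the first paragraph and Theorem \ref{thm:diaconescu}, it is an equivalence on categories of geometric morphisms. In particular, the metric topos does not depend on the choice of site.

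The generators $\sh\yo c$ are discrete, since $\sh\yo$ is flat. Conversely, a generating set of discrete objects gives an ordinary site in Proposition \ref{prop:giraud}.
\end{proof}

The embedding is not essentially surjective. If $G$ is a nontrivial connected Polish group, it acts trivially on every discrete object of the metric topos $\mathbf{B}G$ of Example \ref{ex:groups}. It acts nontrivially on its completion for a compatible left-invariant metric, so the discrete objects do not generate.

Corollary \ref{cor:firstorder} also needs the larger class. The category of points of a Grothendieck topos has a faithful functor to sets that preserves directed colimits, namely the stalk of the coproduct of a generating set. By \cite{chentrindade}, every functor from infinite-dimensional Hilbert spaces and isometric linear embeddings to sets that preserves directed colimits is isomorphic to a constant functor. These spaces and maps are the models and elementary embeddings of a continuous first order theory \cite[Section 15]{bbhu}. They are therefore the points of a metric topos, and of no Grothendieck topos.

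\end{document}
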